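\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\title{The infinite derivatives of Okamoto's functions: a short proof of Allaart's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $1/2\leq a<1$, Allaart described in terms of ternary digits the points where Okamoto's self-affine function $F_a$ has an infinite derivative. We give a short proof of the full theorem, including the case $a=1/2$ of the Cantor function. Each difference quotient is rescaled at the first digit where its two points differ. Necessity and sufficiency are then read off from one inequality, which expresses that the minimum of $F_a$ on $[1/3,1]$ is attained at $2/3$. The argument never compares slopes on adjacent triadic intervals, and it also applies to self-affine zigzags with pieces of unequal sizes.

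\bigskip
{\it AMS 2020 subject classification}: 26A27, 26A30 (primary), 11A63 (secondary)

\bigskip
{\it Key words and phrases}: Okamoto's function; Cantor function; infinite derivative; ternary expansion; self-affine function.
\end{abstract}

\section{Introduction}

Okamoto \cite{Okamoto} associated with each $a\in(0,1)$ a continuous function $F_a$ on $[0,1]$ by the following procedure. Start with the graph of $f_0(x)=x$. To pass from $f_n$ to $f_{n+1}$, replace each of the $3^n$ segments of the graph, say from $(u,v)$ to $(u+w,v+h)$, by the broken line with the same endpoints and with intermediate vertices
\[
(u+w/3,\ v+ah) \qquad\mbox{and}\qquad (u+2w/3,\ v+(1-a)h).
\]
Then $F_a$ is the uniform limit of the $f_n$. It is the Cantor function when $a=1/2$, and is monotone on no interval when $a>1/2$.

Allaart \cite[Theorem 2.3]{Allaart} determined, for every $a\geq 1/2$, the points at which $F_a'=\pm\infty$; the case $a=1/2$ goes back to Eidswick \cite{Eidswick}. Allaart's criterion, restated as Theorem \ref{thm:main} below, is what connects these points with unique expansions in base $1/a$. The aim of this note is to give a simpler proof of it.

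For $a>1/2$ the proofs known to us are the original one and its adaptation to other odd bases in \cite{Allaart2}. Both choose the scale $3^{-n}$ according to the \emph{distance} from $x$ to a nearby point $y$. The two points may then lie in different triadic intervals of that length. One therefore needs a formula, obtained by induction, for the ratio of the slopes of $f_n$ on adjacent intervals, and each direction of the key lemma \cite[Lemma 3.2]{Allaart} splits into two cases. That lemma concerns points of the Cantor set, and a further step transfers it to general $x$.

We choose the scale according to the \emph{first digit} at which $x$ and $y$ differ. When $y>x$, only one configuration has to be considered after rescaling: $x$ lies in the first third of the unit interval, and $y$ lies in the other two, where $F_a\geq F_a(2/3)$ (see Figure \ref{fig:boxes}). This gives a lower bound for the difference quotient that is attained, so it proves both directions at once, for either sign and for all $a\geq 1/2$. The adjacent-slope formula, the two case distinctions and the transfer step all disappear. The only cost is a one-line recursion for the positions that cannot be a first difference.

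\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=4.2]
\filldraw[fill=gray!15] (0,0) rectangle (1/3,0.6);
\filldraw[fill=gray!15] (1/3,0.4) rectangle (2/3,0.6);
\filldraw[fill=gray!15] (2/3,0.4) rectangle (1,1);
\draw (0,0) rectangle (1,1);
\draw[thick] (0,0)--(1/3,0.6)--(2/3,0.4)--(1,1);
\draw[dashed] (0,0.4)--(1/3,0.4);
\draw[dashed] (2/3,0)--(2/3,0.4);
\fill (2/3,0.4) circle (0.015);
\node[left] at (0,0.4) {$1-a$};
\node[left] at (0,0.6) {$a$};
\node[left] at (0,1) {$1$};
\node[below] at (0,0) {$0$};
\node[below] at (1/3,0) {$1/3$};
\node[below] at (2/3,0) {$2/3$};
\node[below] at (1,0) {$1$};
\end{tikzpicture}
\end{center}
\caption{The graph of $f_1$, and three boxes that contain the graph of $F_a$}
\label{fig:boxes}
\end{figure}

Several ingredients come from earlier work. The points at which our bound is attained are among the test points used in \cite{Allaart}, and we follow that paper in treating left derivatives by reflection and in passing to run lengths when $a=1/2$. Equation \eqref{eq:value} below is a special case of a series of Kobayashi \cite{Kobayashi}. Counting the digits common to two points is a standard device for functions of Takagi type; Dalaklis et al.\ \cite{DKMP} use it, together with the distance between the points, for $\partial F_a/\partial a$ at $a=1/3$. Finally, a condition indexed by the positions of the zeros of $x$, such as our proof first produces, already appears for the Cantor function in \cite{Eidswick}. For related results, see \cite{ADKOZ} on the higher derivatives of $F_a$ with respect to $a$, and \cite{Allaart3} on the finite derivatives of more general self-affine functions. The proofs below rely on none of these results.

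\section{Notation and main results} \label{sec:results}

Fix $1/2\leq a<1$ and write $F:=F_a$. Every $f_n$ maps $[0,1]$ into itself, fixes $0$ and $1$, and has a graph symmetric about $(1/2,1/2)$. Hence
\[
0=F(0)\leq F(t)\leq F(1)=1, \qquad F(1-t)=1-F(t), \qquad 0\leq t\leq 1.
\]
The graph of $f_{n+1}$ consists of three affine copies of that of $f_n$. In the limit this gives, for $0\leq t\leq 1$,
\begin{equation}
\begin{gathered}
F\Big(\frac{t}{3}\Big)=aF(t), \qquad F\Big(\frac{1+t}{3}\Big)=a-(2a-1)F(t),\\
F\Big(\frac{2+t}{3}\Big)=1-a+aF(t).
\end{gathered}
\label{eq:FE}
\end{equation}
No other properties of $F$ will be used. Its right and left derivatives are denoted by $F^+$ and $F^-$.

For $x\in[0,1)$, let $x=\sum_{n\geq 1}\xi_n3^{-n}$ be the ternary expansion that does not end in all $2$'s. Let $i(n)$ count the $1$'s among $\xi_1,\dots,\xi_n$, and let $N_1(x)\leq\infty$ count all of them. For a digit $d$, let $\delta_d$ be the indicator function of $\{d\}$, and let $r_n(d)\leq\infty$ be the number of consecutive $d$'s with which $\xi_{n+1}\xi_{n+2}\dots$ begins. For $n\geq 0$ put
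\begin{gather*}
s_n:=3^na^{n-i(n)}(1-2a)^{i(n)} \qquad (\mbox{where } 0^0=1),\\
S_n(d):=\sum_{k=1}^\infty a^k\delta_d(\xi_{n+k}), \qquad G_n(d):=(3a)^n\big(1-S_n(d)\big).
\end{gather*}

\begin{theorem}[Allaart] \label{thm:main}
Let $x\in(0,1)$.
\begin{enumerate}[(i)]
\item For $1/2<a<1$, the function $F_a$ has an infinite derivative at $x$ exactly when $N_1(x)<\infty$ and
\begin{equation}
G_n(0)\to\infty \qquad\mbox{and}\qquad G_n(2)\to\infty.
\label{eq:condition}
\end{equation}
The sign of the derivative is then $(-1)^{N_1(x)}$.
\item For $a=1/2$, we have $F_a'(x)=\infty$ exactly when $N_1(x)=0$ and $cn-r_n(d)\to\infty$ for both $d=0$ and $d=2$, where $c:=\log_2 3-1$.
\end{enumerate}
\end{theorem}

We obtain the theorem from its one-sided form.

\begin{proposition} \label{prop:right}
Let $1/2\leq a<1$, $x\in[0,1)$ and $\eps\in\{1,-1\}$. Then $F^+(x)=\eps\infty$ if and only if $G_n(2)\to\infty$ and
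\begin{equation}
\eps s_n>0 \quad\mbox{for all large $n$}.
\label{eq:sign}
\end{equation}
\end{proposition}

Section \ref{sec:proof} contains the proofs of both statements. Section \ref{sec:general}, which is not needed for them, applies the same argument to a wider class of functions.

\section{One-sided and two-sided infinite derivatives} \label{sec:proof}

Write $Q(x,y):=\big(F(y)-F(x)\big)/(y-x)$ and $x_n:=3^nx \bmod 1$. We record two consequences of \eqref{eq:FE}. Since $0\leq F\leq 1$ and $2a-1\geq 0$, the last two equations give
\begin{equation}
F(t)\geq 1-a=F(2/3), \qquad 1/3\leq t\leq 1.
\label{eq:minimum}
\end{equation}
Also, applying $t\mapsto(j+t)/3$ to both arguments of $Q$ multiplies it by $3a$ if $j=0,2$, and by $3(1-2a)$ if $j=1$. Doing so for $j=\xi_n,\dots,\xi_1$ in turn, we get
\begin{equation}
Q\big(x,\,x+3^{-n}(t-x_n)\big)=s_n\,Q(x_n,t), \qquad x_n<t\leq 1.
\label{eq:zoom}
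\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:right}]
Abbreviate $S_n:=S_n(2)$ and $G_n:=G_n(2)$. As $Q(x_n,1)\geq 0$, taking $t=1$ in \eqref{eq:zoom} shows that \eqref{eq:sign} is necessary, so assume it holds. Because $1-2a\leq 0$, for all large $n$ we then have $\xi_n\neq 1$ and $\eps s_{n-1}=C(3a)^n$, with a constant $C>0$. In particular, $Z:=\{n:\xi_n=0\}$ is infinite.

For $y\in(x,1)$, let $n$ be the first position where the digits of $x$ and $y$ differ. Since $n>k$ is equivalent to $y-x<3^{-k}(1-x_k)$, we have $y\to x$ if and only if $n\to\infty$. The $n$th digit of $y$ exceeds $\xi_n$, so $n\in Z$ if $n$ is large. The points $y$ belonging to a given large $n\in Z$ are
\[
y=x+3^{-(n-1)}(t-x_{n-1}), \qquad 1/3\leq t<1.
\]
By \eqref{eq:FE}, $F(x_{k-1})=(1-a)\delta_2(\xi_k)+aF(x_k)$ for all $k\geq n$, and iteration gives
\begin{equation}
F(x_{n-1})=(1-a)S_n.
\label{eq:value}
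\end{equation}
Therefore, by \eqref{eq:zoom} and \eqref{eq:minimum},
\begin{equation}
\eps\,Q(x,y)=C(3a)^n\,\frac{F(t)-(1-a)S_n}{t-x_{n-1}}\ \geq\ \frac{C(1-a)\,G_n}{t-x_{n-1}},
\label{eq:key}
\end{equation}
with equality at $t=2/3$. As $0\leq x_{n-1}<1/3$, the denominator always lies in $(0,1)$, and it exceeds $1/3$ at $t=2/3$. Thus $F^+(x)=\eps\infty$ if and only if $G_n\to\infty$ along $Z$.

The remaining indices impose nothing further. If $\xi_n=2$, then
\[
1-S_{n-1}=1-a-aS_n\leq a(1-S_n), \qquad\mbox{that is,}\qquad G_n\geq 3G_{n-1}.
\]
So if $G_n$ is positive at a zero of the expansion, it increases throughout the run of $2$'s that follows. Hence $G_n\to\infty$ along $Z$ if and only if $G_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $a>1/2$, condition \eqref{eq:sign} says that $N_1(x)<\infty$ and $\eps=(-1)^{N_1(x)}$. For $a=1/2$ it says that $N_1(x)=0$ and $\eps=1$. We claim that $F'(x)=\eps\infty$ if and only if \eqref{eq:condition} and \eqref{eq:sign} hold. By symmetry $F^-(x)=F^+(1-x)$, so we apply Proposition \ref{prop:right} to $x$ and to $1-x$.

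If $x$ is not a triadic rational, the digits of $1-x$ are $2-\xi_n$, and the claim is immediate. If $x$ has a last nonzero digit $\xi_m$, both sides of the claim are false. Indeed, $1-x$ has digits $2-\xi_1,\dots,2-\xi_{m-1},3-\xi_m,0,0,\dots$, so $N_1(1-x)=N_1(x)\pm1$ and \eqref{eq:sign} cannot hold at both points with the same $\eps$; and \eqref{eq:condition} fails because $S_n(0)=a/(1-a)\geq 1$ for $n\geq m$. This proves the claim, and with it (i).

If $a=1/2$, then $1-S_n(d)$ is the sum of $2^{-k}$ over the $k\geq 1$ with $\xi_{n+k}\neq d$, the least of which is $r_n(d)+1$. Since $(3/2)^n=2^{cn}$, it follows (with $2^{-\infty}=0$) that
\[
2^{cn-r_n(d)-1}\leq G_n(d)\leq 2^{cn-r_n(d)},
\]
and the claim gives (ii).
\end{proof}

\section{The case of unequal pieces} \label{sec:general}

We close by applying the argument to functions for which slopes on adjacent intervals need not be comparable. Let $m\geq 3$ and $0=u_0<u_1<\dots<u_m=1$. Let $v_0=0$, $v_m=1$ and $v_1,\dots,v_{m-1}\in(0,1)$. Suppose the broken line through the points $(u_j,v_j)$ never rises twice in a row:
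\begin{equation}
v_j<v_{j+1} \quad\Longrightarrow\quad v_{j+2}\leq v_{j+1}, \qquad 0\leq j\leq m-2.
\label{eq:zigzag}
\end{equation}
By the contraction principle, there is a unique continuous $\Phi:[0,1]\to[0,1]$ that fixes $0$ and $1$ and satisfies
\[
\Phi\big(u_j+(u_{j+1}-u_j)t\big)=v_j+(v_{j+1}-v_j)\Phi(t), \qquad 0\leq t\leq 1,\quad 0\leq j<m.
\]
This class contains $F_a$ for $a\geq 1/2$, as well as the functions of \cite{Allaart2}. If the pieces have nonzero slopes $\sigma_0,\dots,\sigma_{m-1}$, the $n$th polygonal approximation to $\Phi$ has slopes $\sigma_0\sigma_{m-1}^{n-1}$ and $\sigma_1\sigma_0^{n-1}$ on the two sides of $u_1$. These stay comparable only if $\sigma_0=\sigma_{m-1}$.

Given $x\in[0,1)$, set $x_0:=x$ and $s_0:=1$. If $u_j\leq x_{n-1}<u_{j+1}$, set
\[
\xi_n:=j, \qquad x_n:=\frac{x_{n-1}-u_j}{u_{j+1}-u_j}, \qquad s_n:=\frac{v_{j+1}-v_j}{u_{j+1}-u_j}\,s_{n-1}.
\]
The set $Z:=\{n:\xi_n\leq m-2\}$ is infinite, since otherwise $1-x_n$ would eventually grow geometrically. For $j\leq m-2$, let $w_j:=\min\{v_{j+2},\dots,v_m\}$.

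\begin{proposition}
Let $x\in[0,1)$ and $\eps\in\{1,-1\}$. Then $\Phi^+(x)=\eps\infty$ if and only if \eqref{eq:sign} holds and
\[
H_n:=|s_{n-1}|\big(w_{\xi_n}-\Phi(x_{n-1})\big)\to\infty \qquad\mbox{along $Z$}.
\]
\end{proposition}

\begin{proof}
Let $Q$ now denote the difference quotient of $\Phi$. Identity \eqref{eq:zoom} holds with $3^{-n}$ replaced by $\prod_{k\leq n}(u_{\xi_k+1}-u_{\xi_k})$, and $t=1$ again shows that \eqref{eq:sign} is necessary. Assume \eqref{eq:sign}. If the digits of $y\in(x,1)$ first differ from those of $x$ at position $n$, then $n\in Z$, and as before $y\to x$ if and only if $n\to\infty$. For $n\in Z$ and $j:=\xi_n$, these points $y$ correspond to $t\in[u_{j+1},1)$.

For large $n$, \eqref{eq:sign} forces $v_j<v_{j+1}$, so $w_j\leq v_{j+1}<1$ by \eqref{eq:zigzag}. On each interval $[u_k,u_{k+1}]$, the function $\Phi$ stays between $v_k$ and $v_{k+1}$. Its minimum on $[u_{j+1},1)$ is therefore $w_j$, attained at some $u_k$ with $k\geq j+2$. Hence
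\[
\eps\,Q(x,y)\geq \frac{H_n}{t-x_{n-1}},
\]
with equality at $t=u_k$. The denominator lies in $(0,1)$, and at $t=u_k$ it exceeds $\min_l(u_{l+1}-u_l)$. Both implications follow.
\end{proof}

\end{document}
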